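\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=3cm]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\one}{\mathds{1}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the functional central limit theorem for the empirical Ripley's $K$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
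\maketitle

\begin{abstract}
We give a short proof of the functional central limit theorem of Biscio and Svane for Ripley's $K$-function. One inequality for the cumulants of sums over close pairs of points yields the Gaussian limit, removes the edge effects and controls the paths. Gibbs point processes are brought under the same inequality by an elementary argument based on the Georgii--Nguyen--Zessin equation. Conditional $m$-dependence and the two auxiliary conditions of the original theorem are not needed.

\medskip\noindent\textit{Keywords:} point processes, Ripley's $K$-function, functional central limit theorem, cumulants, Gibbs point processes
\end{abstract}

\section{Introduction}

Ripley's $K$-function \citep{ripley} records how many neighbours a typical point of a stationary point process has within each distance $r$. Goodness-of-fit tests compare an estimate of this function with its value under a model, over a whole interval of distances. Their large-sample calibration therefore calls for a limit theorem for the estimator as a process in $r$.

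For Poisson processes, such theorems are due to \citet{heinrich91,heinrich15}. \citet{bs} proved one for conditionally $m$-dependent processes with fast decay of correlations and for a class of Gibbs processes. They obtain the finite-dimensional limits from the central limit theorems of \citet{byy} and \citet{xy}, after proving a variance lower bound for each class. For tightness, they estimate a mixed fourth cumulant of neighbouring increments. This involves semi-cluster decompositions, an extension of the clustering theorem of \citet{byy} and, in the Gibbs case, perfect simulation. The extension to estimated intensities in \citet{sbw} builds on the same tightness proof.

The key to the present proof is to regard the estimator as a linear function of its kernel. If $S(f)$ is the sum of $f(x,y)$ over all pairs of distinct points, and $f$ vanishes for $|x-y|>R$, then the $k$th cumulant of $S(f)$ satisfies
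\begin{equation*}
|c^k(S(f))|\le C_k\|f\|_\infty^{k-1}\|f\|_1 .
\end{equation*}
The $L^1$-norm is of order $n$ for the estimator in a window of volume $n$, of order $n^{1-1/d}$ for an edge effect, and of order $n|I|$ for an increment over an interval $I$. These three cases give asymptotic normality, the irrelevance of the edge correction and a maximal inequality, respectively. No variance lower bound enters, and both classes of processes are treated at once. Besides the elementary properties of cumulants and Palm distributions, we use only the method of moments, Kolmogorov's continuity theorem, a standard approximation theorem for weak convergence, and the Georgii--Nguyen--Zessin equation.

The techniques have a long history. Cumulant proofs of asymptotic normality for sums over tuples of points go back to \citet{jolivet}. Bounding a cumulant by splitting its arguments into two distant groups is the method of \citet{malyshev}, \citet{ns} and \citet{byy}; here we carry an $L^1$-norm through that argument. Using moment bounds only down to a fine grid, and monotonicity below it, is a device from \citet[Sec.~22]{bill68} and \citet{dz}. It has been applied in stochastic geometry, for instance by \citet{hlr}. We use it with brackets, as in \citet{ap}, and combine it with the bisection argument of \citet{moricz}. The decay of correlations for our Gibbs processes is known through couplings \citep{sy,benes}. The proof given here is an averaged form of the argument of \citet{dobrushin}, in which the mesh tends to zero as in \citet{hz}.

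Sections~\ref{sec:K} and~\ref{sec:classes} describe the estimators and the point processes. The results are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:fidi} and~\ref{sec:func}. Appendix~\ref{app} contains the argument for Gibbs processes. Numbered references to \citet{bs} follow the arXiv version.

\section{The $K$-function}\label{sec:K}

Throughout, $\PP$ is a simple stationary point process on $\R^d$ with intensity $\rho>0$. We write $\PP(A)$ for its number of points in $A$, $\PP_p^{\neq}$ for its ordered $p$-tuples of distinct points, and $\E_o$, $\E_{o,x}$ for its Palm expectations. Volume is denoted by $|\cdot|$ and closed balls by $B_r(x)$. The $K$-function is
\begin{equation*}
K(r)=\rho\,\E_o\,\xi_r(o),\qquad\text{where }\ \xi_r(x)=\rho^{-2}\,\PP(B_r(x)\setminus\{x\}).
\end{equation*}

Fix $0\le r_0<R$. The observation window is $W_n=[-\ell/2,\ell/2]^d$ with $\ell=n^{1/d}$, and we always assume $\ell\ge 4R$. For $r\in[0,R]$, the estimator is
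\begin{align*}
\hat K_{e,n}(r)&=\frac1n\sum_{(x,y)\in\PP_2^{\neq}}f_{n,r}(x,y),\\
f_{n,r}(x,y)&=\rho^{-2}\,\one_{\{x,y\in W_n,\ 0<|x-y|\le r\}}\,e_n(x,y).
\end{align*}
Let $b(x)$ be the distance from $x$ to the complement of $W_n$, and put $\varphi(r)=(1-2r/\ell)^{-d}$. The factor $e_n$ is one of the following.
\begin{itemize}
\item No correction: $e_{1,n}=1$.
\item Translation correction: $e_{2,n}(x,y)=n/|W_n\cap(W_n+x-y)|$.
\item Rigid motion correction: $e_{3,n}(x,y)=n\big/\int_{SO(d)}|W_n\cap(W_n+\eta(x-y))|\,\nu(\mathrm d\eta)$, where $\nu$ is the Haar probability measure.
\item Border correction: $e_{4,n}(x,y)=\one_{\{b(x)>r\}}\varphi(r)$.
\item Isotropic correction: $e_{5,n}(x,y)=\Ha^{d-1}(\partial B_{|x-y|}(x))/\Ha^{d-1}(\partial B_{|x-y|}(x)\cap W_n)$, where $\Ha^{d-1}$ is surface measure.
\end{itemize}
The border correction depends on $r$, so this estimator need not be monotone. We take the eroded window $\{b>r\}$ to be open, which makes the paths right-continuous. For each $r$, the closed window gives almost surely the same value.

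The letter $C$ denotes constants that may change from line to line. They may depend on $d$, $R$, the law of $\PP$ and the orders of the moments or cumulants involved. They never depend on $n$, on radii in $[0,R]$, or on the function being summed.

\section{Classes of point processes}\label{sec:classes}

\subsection{Point processes with fast decay of correlations}

The factorial moment densities $\rho^{(p)}$ are defined by
\begin{equation}\label{eq:campbell}
\E\sum_{\xx\in\PP_p^{\neq}}F(\xx)=\int F(\xx)\rho^{(p)}(\xx)\dd\xx,\qquad F\ge0 .
\end{equation}
When they exist, we choose them symmetric and translation invariant.

\begin{defi}\label{def:decay}
The process $\PP$ has \emph{fast decay of correlations} if all $\rho^{(p)}$ exist and, for all $p,q,m\ge1$, there is a $C_{p,q,m}$ such that
\begin{equation}\label{eq:decay}
|\rho^{(p+q)}(\xx,\xx')-\rho^{(p)}(\xx)\rho^{(q)}(\xx')|\le C_{p,q,m}\,(1+\dist(\xx,\xx'))^{-m}
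\end{equation}
almost everywhere, where $\dist(\xx,\xx')=\min_{i,j}|x_i-x_j'|$.
\end{defi}

In \citet[Def.~3.1]{bs}, the right-hand side is $C_{p+q}\phi(c_{p+q}\dist(\xx,\xx'))$, with $\phi$ bounded and decaying faster than every power. This implies \eqref{eq:decay}. Taking $q=1$ in \eqref{eq:decay} gives $\rho^{(p+1)}\le\rho\,\rho^{(p)}+C$, so every $\rho^{(p)}$ is bounded.

\subsection{Gibbs point processes}

Our assumption on Gibbs processes is the following.
\begin{itemize}
\item[\textbf{(G)}] There are $\tau,a>0$ with $\theta:=\tau|B_a(o)|<1$ and a measurable function $\lambda(x,\X)\in[0,\tau]$, depending on the configuration $\X$ only through $\X\cap B_a(x)$, such that for all measurable $h\ge0$,
\begin{equation}\label{eq:gnz}
\E\sum_{x\in\PP}h(x,\PP\setminus\{x\})=\int_{\R^d}\E[\lambda(x,\PP)h(x,\PP)]\dd x .
\end{equation}
\end{itemize}
Every process in the class $\mathbf\Psi^*$ of \citet{bs} satisfies \textbf{(G)}. Indeed, such a process has an increasing energy functional $\Psi$ of finite range $a$, an inverse temperature $\beta\ge 0$, and an activity $\tau$ with $\tau|B_a(o)|<1$. Let $\Delta^\Psi(x,\X)\ge0$ be the energy needed to add $x$ to $\X$, and put
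\begin{equation*}
\lambda(x,\X)=\tau\exp\big(-\beta\Delta^\Psi(x,\X\cap B_a(x))\big).
\end{equation*}
Then \eqref{eq:gnz} is the Georgii--Nguyen--Zessin equation, which is equivalent to the definition by conditional densities \citep{georgii,nz}.

\begin{prop}\label{prop:gibbs}
Condition \textbf{(G)} implies fast decay of correlations.
\end{prop}

The proof is in Appendix~\ref{app}.

\subsection{The limiting covariance}

For $r,s\in[0,R]$, define
\begin{align}
\Sigma(r,s)&=\rho\,\E_o[\xi_r(o)\xi_s(o)]+\int_{\R^d}\alpha_{r,s}(x)\dd x,\label{eq:Sigma}\\
\alpha_{r,s}(x)&=\rho^{(2)}(o,x)\,\E_{o,x}[\xi_r(o)\xi_s(x)]-K(r)K(s).\nonumber
\end{align}
Finiteness is shown in Section~\ref{sec:fidi}. This is the covariance in \citet[Thm.~3.5]{bs}. The integrand there is $(\alpha_{r,s}+\alpha_{s,r})/2$, which has the same integral because $\alpha_{s,r}(x)=\alpha_{r,s}(-x)$.

\section{Main results}\label{sec:main}

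Let $e_n$ be any of the five edge corrections, and write
\begin{equation*}
Z_n(r)=\sqrt n\,\big(\hat K_{e,n}(r)-\E\hat K_{e,n}(r)\big).
\end{equation*}

\begin{thm}\label{thm:fidi}
Suppose that $\PP$ has fast decay of correlations or satisfies \textbf{(G)}. Then $\Sigma$ is finite, $\Cov(Z_n(r),Z_n(s))\to\Sigma(r,s)$, and the finite-dimensional distributions of $Z_n$ converge to those of a centered Gaussian process $Z$ on $[0,R]$ with covariance $\Sigma$.
\end{thm}

\begin{thm}\label{thm:main}
Under the same assumption, $Z$ has a modification that is H\"older continuous of every order $\gamma<1/2$, and $\{Z_n(r)\}_{r\in[r_0,R]}$ converges weakly to it in the Skorokhod space $D[r_0,R]$.
\end{thm}

These statements contain Theorems~4.1 and~4.2 of \citet{bs}. We do not assume conditional $m$-dependence or their conditions \textbf{(M)} and \textbf{(R)}, and the interval $[r_0,R]$ is arbitrary. In this generality the limit may be degenerate, as it is below a hard-core distance.

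By Proposition~\ref{prop:gibbs}, we may assume in the next two sections that $\PP$ has fast decay of correlations.

\section{Proof of Theorem \ref{thm:fidi}}\label{sec:fidi}

A \emph{kernel} is a bounded measurable function $f$ on $\R^d\times\R^d$ that has bounded support and vanishes for $|x-y|>R$. Put
\begin{equation*}
S(f)=\sum_{(x,y)\in\PP_2^{\neq}}f(x,y),\qquad \bar S(f)=S(f)-\E S(f),
\end{equation*}
so that $Z_n(r)=n^{-1/2}\bar S(f_{n,r})$. Everything rests on the following bound.

\begin{lem}\label{lem:cum}
For every $k\ge1$ there is a $C_k$ such that all kernels $f$ satisfy
\begin{equation*}
|c^k(S(f))|\le C_k\|f\|_\infty^{k-1}\|f\|_1 .
\end{equation*}
\end{lem}

The second lemma is deterministic and collects all we need to know about the edge corrections. Let $h_{n,r}(x,y)=\rho^{-2}\one_{\{x\in W_n,\ 0<|x-y|\le r\}}$.

\begin{lem}\label{lem:edge}
For each of the five edge corrections, the following holds.
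\begin{itemize}
\item[(i)] For $r\in[0,R]$, we have $0\le f_{n,r}\le C$ and $\|f_{n,r}-h_{n,r}\|_1\le Cn^{1-1/d}$.
\item[(ii)] For every $I=[s,t]\subseteq[0,R]$ there is a kernel $g_I$ with $0\le g_I\le C$ and $\|g_I\|_1\le Cn|I|$ such that $|f_{n,r}-f_{n,s}|\le g_I$ for all $r\in I$.
\end{itemize}
\end{lem}

We deduce the theorem before proving the two lemmas.

\begin{proof}[Proof of Theorem \ref{thm:fidi}]
The sum $S(h_{n,r})=\sum_{x\in\PP\cap W_n}\xi_r(x)$ has mean $nK(r)$. Separating equal from distinct points in a product of two such sums gives
\begin{equation}\label{eq:cov}
\frac1n\Cov(S(h_{n,r}),S(h_{n,s}))=\rho\,\E_o[\xi_r(o)\xi_s(o)]+\int_{\R^d}\frac{|W_n\cap(W_n-x)|}{n}\,\alpha_{r,s}(x)\dd x .
\end{equation}
The left-hand side is finite for every $n$, and $\alpha_{r,s}$ is bounded below. Hence the first term on the right is finite and $\alpha_{r,s}$ is locally integrable. For $|x|>2R$, the balls $B_r(o)$ and $B_s(x)$ are disjoint, so
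\begin{equation*}
\alpha_{r,s}(x)=\rho^{-4}\int_{B_r(o)}\int_{B_s(x)}\big(\rho^{(4)}(o,u,x,v)-\rho^{(2)}(o,u)\rho^{(2)}(x,v)\big)\dd v\dd u .
\end{equation*}
This is $O(|x|^{-d-1})$ by \eqref{eq:decay}. Thus $\alpha_{r,s}$ is integrable, and \eqref{eq:cov} tends to $\Sigma(r,s)$ by dominated convergence. By Lemma~\ref{lem:cum} with $k=2$ and Lemma~\ref{lem:edge}(i),
\begin{equation*}
\Var\big(Z_n(r)-n^{-1/2}\bar S(h_{n,r})\big)\le Cn^{-1/d}.
\end{equation*}
Therefore $\Cov(Z_n(r),Z_n(s))\to\Sigma(r,s)$ as well.

A fixed linear combination $\sum_it_iZ_n(r_i)$ equals $n^{-1/2}\bar S(f)$ for a kernel with $\|f\|_\infty=O(1)$ and $\|f\|_1=O(n)$. Its mean is zero and its variance tends to $\sum_{i,j}t_it_j\Sigma(r_i,r_j)$. By Lemma~\ref{lem:cum}, its cumulants of order $k\ge3$ are $O(n^{1-k/2})$. So all its moments converge to those of a centered normal law, possibly of variance zero. The method of moments and the Cram\'er--Wold device finish the proof.
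\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cum}]
By homogeneity, assume $|f|\le1$. Write $f$ as the finite sum of the kernels $f_z(x,y)=\one_{\{x\in z+[0,1)^d\}}f(x,y)$, $z\in\Z^d$. Given $z_1,\dots,z_k\in\Z^d$, put $D=\max_i|z_i-z_1|$ and $\psi=(1+D)^{-k(d+1)}$. We claim that the joint cumulant satisfies
\begin{equation}\label{eq:joint}
|c^k(S(f_{z_1}),\dots,S(f_{z_k}))|\le C\|f_{z_1}\|_1\,\psi .
\end{equation}
Since $\psi\le\prod_{i\ge2}(1+|z_i-z_1|)^{-d-1}$, the lemma then follows by multilinearity, summing first over $z_2,\dots,z_k$ and then over $z_1$.

For $J\subseteq\{1,\dots,k\}$, let $M(J)=\E\prod_{i\in J}S(f_{z_i})$, with $M(\emptyset)=1$. The joint cumulant is
\begin{equation}\label{eq:partition}
\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{J\in\pi}M(J),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,k\}$. Put $w(J)=\|f_{z_1}\|_1$ if $1\in J$ and $w(J)=1$ otherwise, so that $\prod_{J\in\pi}w(J)=\|f_{z_1}\|_1$ for every $\pi$.

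Multiply out the product in $M(J)$ and sort the terms according to which points coincide. By \eqref{eq:campbell},
\begin{equation}\label{eq:moment}
M(J)=\sum_\sigma\int F_\sigma\,\rho^{(|\sigma|)} .
\end{equation}
Here $\sigma$ runs over the partitions of the symbols $x_i,y_i$, $i\in J$, in which no $x_i$ shares a block with $y_i$. The function $F_\sigma$ is $\prod_{i\in J}f_{z_i}(x_i,y_i)$ with the variables in each block identified. Where $F_\sigma\ne0$, both $x_i$ and $y_i$ lie within distance $L=R+\sqrt d$ of $z_i$. Keep the factor with $i=1$, if present, and bound the others by $1$. The remaining variables range over balls of radius $L$, so $\int|F_\sigma|\le Cw(J)$. As the densities are bounded,
\begin{equation}\label{eq:Mbound}
|M(J)|\le Cw(J).
\end{equation}
Together with \eqref{eq:partition}, this proves \eqref{eq:joint} when $D\le4kL$.

Now let $D>4kL$. The $k$ numbers $|z_i-z_1|$ range from $0$ to $D$, so they leave a gap of length at least $D/k$. Hence $\{1,\dots,k\}$ splits into non-empty sets $T,T'$ with $|z_i-z_j|\ge D/k$ for $i\in T$, $j\in T'$. Put $\tilde M(J)=M(J\cap T)M(J\cap T')$. We show that
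\begin{equation}\label{eq:Mdiff}
|M(J)-\tilde M(J)|\le Cw(J)\,\psi .
\end{equation}
This is trivial unless $J$ meets both $T$ and $T'$. In that case, where $F_\sigma\neq0$, the variables indexed by $T$ are at distance at least $D/k-2L\ge D/(2k)$ from those indexed by $T'$. So $\sigma$ contributes to \eqref{eq:moment} only if it is the union of a partition $\sigma_1$ for $J\cap T$ and a partition $\sigma_2$ for $J\cap T'$. Then $F_\sigma=F_{\sigma_1}\otimes F_{\sigma_2}$, and
\begin{equation*}
M(J)-\tilde M(J)=\sum_{\sigma_1,\sigma_2}\int F_{\sigma_1\cup\sigma_2}\,\big(\rho^{(|\sigma_1|+|\sigma_2|)}-\rho^{(|\sigma_1|)}\otimes\rho^{(|\sigma_2|)}\big).
\end{equation*}
By \eqref{eq:decay}, the difference of densities is at most $C\psi$ in absolute value where $F_{\sigma_1\cup\sigma_2}\ne0$. This gives \eqref{eq:Mdiff}.

Replace $M$ by $\tilde M$ in \eqref{eq:partition}, one factor at a time. The bound \eqref{eq:Mbound} also holds for $\tilde M$, so by \eqref{eq:Mdiff} the sum changes by at most $C\|f_{z_1}\|_1\psi$. The new sum is the joint cumulant of a random vector whose $T$-part and $T'$-part are independent, and such a cumulant is zero. This proves \eqref{eq:joint}.
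\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:edge}]
Since $\ell\ge4R$, on $[0,R]$ we have $1\le\varphi\le2^d$ and $0\le\varphi'\le C/\ell$. In particular, $\varphi(R)\le1+C/\ell$. Also, for $0\le s\le t\le R$,
\begin{equation}\label{eq:layer}
|\{x:s<b(x)\le t\}|\le2d\,\ell^{d-1}(t-s).
\end{equation}

(i) Let $x,y\in W_n$ and $0<|x-y|\le R$. For $|v|\le R$ we have $|W_n\cap(W_n+v)|\ge(\ell-R)^d$, so $e_{2,n}$ and $e_{3,n}$ lie in $[1,\varphi(R)]$. Clearly $e_{4,n}\le\varphi(R)$. One of the $2^d$ orthants of $B_R(x)$ lies in $W_n$, so $e_{5,n}\le2^d$. Thus $0\le f_{n,r}\le C$.

If $b(x)>R$, then $B_R(x)\subseteq W_n$ and all five factors lie in $[1,\varphi(R)]$, so $|f_{n,r}-h_{n,r}|\le C/\ell$. The remaining $x\in W_n$ form a set of volume at most $Cn/\ell$ by \eqref{eq:layer}. Hence $\|f_{n,r}-h_{n,r}\|_1\le Cn/\ell$.

(ii) The kernel $f_{n,r}$ is a product of bounded factors. The radius enters only through $\one_{\{|x-y|\le r\}}$ and, for the border correction, through $\one_{\{b(x)>r\}}$ and $\varphi(r)$. We may therefore take
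\begin{equation*}
g_I(x,y)=C\,\one_{\{x\in W_n,\ |x-y|\le R\}}\big(\one_{\{s<|x-y|\le t\}}+\one_{\{s<b(x)\le t\}}+t-s\big).
\end{equation*}
Each of the three terms has integral at most $Cn(t-s)$, the second by \eqref{eq:layer}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:func}

For $I=[s,t]\subseteq[0,R]$, let $\omega_n(I)=\sup_{r\in I}|Z_n(r)-Z_n(s)|$. The theorem is a consequence of the following maximal inequality.

\begin{lem}\label{lem:max}
There is a constant $C$ such that $\E\,\omega_n(I)^4\le C|I|^2$ whenever $|I|\ge1/n$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem~\ref{thm:fidi} and Lemmas~\ref{lem:cum} and~\ref{lem:edge}(ii),
\begin{equation*}
\E(Z(t)-Z(s))^2=\lim_{n\to\infty}\Var(Z_n(t)-Z_n(s))\le C|t-s|.
\end{equation*}
As $Z$ is Gaussian, $\E(Z(t)-Z(s))^{2m}\le C_m|t-s|^m$ for all $m\ge1$. By Kolmogorov's continuity theorem \citep[Thm.~3.23]{kallenberg}, $Z$ has a continuous modification, which is H\"older of every order $\gamma<(m-1)/(2m)$ for every $m\ge2$. We work with this modification.

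Divide $[r_0,R]$ into $N$ intervals of equal length. Let $\Pi_N$ turn a path into the right-continuous step function that agrees with it at the $N+1$ endpoints. Theorem~\ref{thm:fidi} gives $\Pi_NZ_n\Rightarrow\Pi_NZ$ as $n\to\infty$. By continuity, $\Pi_NZ\to Z$ uniformly as $N\to\infty$. Summing Lemma~\ref{lem:max} over the $N$ intervals yields
\begin{equation*}
\limsup_{n\to\infty}\E\sup_{r\in[r_0,R]}|Z_n(r)-\Pi_NZ_n(r)|^4\le N\cdot C(R/N)^2\longrightarrow0\qquad(N\to\infty).
\end{equation*}
The Skorokhod distance is at most the uniform distance. We conclude by \citet[Thm.~3.2]{bill99}: in a separable metric space, if $X_{N,n}\Rightarrow X_N$ as $n\to\infty$, $X_N\Rightarrow X$ as $N\to\infty$, and $\lim_N\limsup_n\mathbb P(\dist(X_{N,n},Y_n)\ge\eps)=0$ for all $\eps>0$, then $Y_n\Rightarrow X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:max}]
Write $\|X\|=(\E X^4)^{1/4}$, and let $I=[s,t]$ with $|I|\ge1/n$. If $f$ is a kernel with $|f|\le g_I$, then Lemma~\ref{lem:cum} gives
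\begin{equation}\label{eq:four}
\|n^{-1/2}\bar S(f)\|^4=\frac{3\,c^2(S(f))^2+c^4(S(f))}{n^2}\le C\Big(|I|^2+\frac{|I|}{n}\Big)\le C|I|^2 .
\end{equation}
In particular, $\|Z_n(r)-Z_n(s)\|\le C_1|I|^{1/2}$ for every $r\in I$, with a fixed constant $C_1$.

Suppose first that $1/n\le|I|<2/n$. For all $r\in I$,
\begin{equation*}
|\bar S(f_{n,r}-f_{n,s})|\le S(g_I)+\E S(g_I)=\bar S(g_I)+2\,\E S(g_I).
\end{equation*}
Lemma~\ref{lem:cum} with $k=1$ gives $\E S(g_I)\le Cn|I|$. Together with \eqref{eq:four} for $f=g_I$, this shows that
\begin{equation*}
\|\omega_n(I)\|\le C|I|^{1/2}+C\sqrt n\,|I|\le C_2|I|^{1/2}.
\end{equation*}

Choose $C_3\ge C_2$ with $2^{-1/4}C_3+C_1\le C_3$. We prove $\|\omega_n(I)\|\le C_3|I|^{1/2}$ by induction on $\lfloor\log_2(n|I|)\rfloor$, the case $0$ being settled. If $|I|\ge2/n$, cut $I$ at its midpoint $u$ into halves $I'$ and $I''$. Then
\begin{equation*}
\omega_n(I)\le\max\{\omega_n(I'),\omega_n(I'')\}+|Z_n(u)-Z_n(s)|.
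\end{equation*}
The fourth power of the maximum is at most the sum of the fourth powers, so
\begin{equation*}
\|\omega_n(I)\|\le2^{1/4}C_3(|I|/2)^{1/2}+C_1|I|^{1/2}\le C_3|I|^{1/2}.\qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Andrews and Pollard(1994)]{ap}
D.~W.~K. Andrews and D.~Pollard. An introduction to functional central limit theorems for dependent stochastic processes. \emph{International Statistical Review}, 62:119--132, 1994.

\bibitem[Bene\v{s} et~al.(2020)]{benes}
V.~Bene\v{s}, C.~Hofer-Temmel, G.~Last, and J.~Ve\v{c}e\v{r}a. Decorrelation of a class of Gibbs particle processes and asymptotic properties of $U$-statistics. \emph{Journal of Applied Probability}, 57:928--955, 2020.

\bibitem[Billingsley(1968)]{bill68}
P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, first edition, 1968.

\bibitem[Billingsley(1999)]{bill99}
P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, second edition, 1999.

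\bibitem[Biscio and Svane(2022)]{bs}
C.~A.~N. Biscio and A.~M. Svane. A functional central limit theorem for the empirical Ripley's $K$-function. \emph{Electronic Journal of Statistics}, 16:3060--3098, 2022. arXiv:2109.13741.

\bibitem[B{\l}aszczyszyn et~al.(2019)]{byy}
B.~B{\l}aszczyszyn, D.~Yogeshwaran, and J.~E. Yukich. Limit theory for geometric statistics of point processes having fast decay of correlations. \emph{Annals of Probability}, 47:835--895, 2019.

\bibitem[Davydov and Zitikis(2008)]{dz}
Y.~Davydov and R.~Zitikis. On weak convergence of random fields. \emph{Annals of the Institute of Statistical Mathematics}, 60:345--365, 2008.

\bibitem[Dobrushin(1968)]{dobrushin}
R.~L. Dobrushin. The description of a random field by means of conditional probabilities and conditions of its regularity. \emph{Theory of Probability and its Applications}, 13:197--224, 1968.

\bibitem[Georgii(1976)]{georgii}
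H.-O. Georgii. Canonical and grand canonical Gibbs states for continuum systems. \emph{Communications in Mathematical Physics}, 48:31--51, 1976.

\bibitem[Heinrich(1991)]{heinrich91}
L.~Heinrich. Goodness-of-fit tests for the second moment function of a stationary multidimensional Poisson process. \emph{Statistics}, 22:245--268, 1991.

\bibitem[Heinrich(2015)]{heinrich15}
L.~Heinrich. Gaussian limits of empirical multiparameter $K$-functions of homogeneous Poisson processes and tests for complete spatial randomness. \emph{Lithuanian Mathematical Journal}, 55:72--90, 2015.

\bibitem[Hirsch and Lachi\`eze-Rey(2024)]{hlr}
C.~Hirsch and R.~Lachi\`eze-Rey. Functional central limit theorem for topological functionals of Gaussian critical points. arXiv:2411.11429, 2024.

\bibitem[Houdebert and Zass(2022)]{hz}
P.~Houdebert and A.~Zass. An explicit Dobrushin uniqueness region for Gibbs point processes with repulsive interactions. \emph{Journal of Applied Probability}, 59:541--555, 2022.

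\bibitem[Jolivet(1981)]{jolivet}
E.~Jolivet. Central limit theorem and convergence of empirical processes for stationary point processes. In P.~B\'artfai and J.~Tomk\'o, editors, \emph{Point Processes and Queuing Problems}, pages 117--161. North-Holland, 1981.

\bibitem[Kallenberg(2002)]{kallenberg}
O.~Kallenberg. \emph{Foundations of Modern Probability}. Springer, second edition, 2002.

\bibitem[Malyshev(1975)]{malyshev}
V.~A. Malyshev. The central limit theorem for Gibbsian random fields. \emph{Soviet Mathematics Doklady}, 16:1141--1145, 1975.

\bibitem[M\'oricz(1976)]{moricz}
F.~M\'oricz. Moment inequalities and the strong laws of large numbers. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 35:299--314, 1976.

\bibitem[Nazarov and Sodin(2012)]{ns}
F.~Nazarov and M.~Sodin. Correlation functions for random complex zeroes: strong clustering and local universality. \emph{Communications in Mathematical Physics}, 310:75--98, 2012.

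\bibitem[Nguyen and Zessin(1979)]{nz}
X.~X. Nguyen and H.~Zessin. Integral and differential characterizations of the Gibbs process. \emph{Mathematische Nachrichten}, 88:105--115, 1979.

\bibitem[Ripley(1977)]{ripley}
B.~D. Ripley. Modelling spatial patterns. \emph{Journal of the Royal Statistical Society, Series B}, 39:172--212, 1977.

\bibitem[Schreiber and Yukich(2013)]{sy}
T.~Schreiber and J.~E. Yukich. Limit theorems for geometric functionals of Gibbs point processes. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 49:1158--1182, 2013.

\bibitem[Svane et~al.(2023)]{sbw}
A.~M. Svane, C.~Biscio, and R.~Waagepetersen. A functional central limit theorem for the $K$-function with an estimated intensity function. arXiv:2309.12834, 2023.

\bibitem[Xia and Yukich(2015)]{xy}
A.~Xia and J.~E. Yukich. Normal approximation for statistics of Gibbsian input in geometric probability. \emph{Advances in Applied Probability}, 47:934--972, 2015.

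\end{thebibliography}

\appendix
\section{Decay of correlations for Gibbs point processes}\label{app}

For a Borel set $U$, let $\FF_U=\sigma(\PP\cap U)$. Proposition~\ref{prop:gibbs} follows from a covariance bound.

\begin{lem}\label{lem:gibbs}
Assume \textbf{(G)}. Let $A$ and $V$ be bounded Borel sets with $\dist(A,V)>ja$ for an integer $j\ge0$. If $F$ is $\FF_A$-measurable, $G$ is $\FF_V$-measurable, and both take values in $[0,1]$, then $|\Cov(F,G)|\le\tau|A|\theta^j$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:gibbs}]
Applying \eqref{eq:gnz} $p$ times gives
\begin{equation}\label{eq:rhogibbs}
\rho^{(p)}(\xx)=\E\,\Lambda(\xx),\qquad\Lambda(\xx)=\prod_{i=1}^p\lambda(x_i,\PP\cup\{x_1,\dots,x_{i-1}\})\in[0,\tau^p].
\end{equation}
So the left-hand side of \eqref{eq:decay} is always at most $\tau^{p+q}$. If $\dist(\xx,\xx')>(j+2)a$, then $\Lambda(\xx,\xx')=\Lambda(\xx)\Lambda(\xx')$, and that left-hand side equals $|\Cov(\Lambda(\xx),\Lambda(\xx'))|$. By Lemma~\ref{lem:gibbs} with $A=\bigcup_iB_a(x_i)$ and $V=\bigcup_iB_a(x_i')$, it is at most $p\,\tau^{p+q}\theta^{j+1}$. The decay is thus exponential.
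\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gibbs}]
Fix $V$ and $G$, and let $G_U=\E[G\mid\FF_U]$. For any bounded Borel set $A$, define
\begin{equation}\label{eq:delta}
\delta(A)=\sup_U\E(G_{U\cup A}-G_U)^+=\sup_{U,F}\E[F(G-G_U)].
\end{equation}
Here $U$ runs over all Borel sets and $F$ over the $\FF_{U\cup A}$-measurable variables with values in $[0,1]$. The two expressions agree because $\E[F(G-G_U)]=\E[F(G_{U\cup A}-G_U)]$. The first shows that $\delta\le1$ and that $\delta(A_1\cup A_2)\le\delta(A_1)+\delta(A_2)$. We claim that
\begin{equation}\label{eq:rec}
\delta(A)\le\tau|A|\sup_{x\in A}\delta(B_a(x))\qquad\text{whenever }A\cap V=\emptyset .
\end{equation}

Fix $U$ and $F=\Phi(\PP\cap(U\cup A))$, with $\Phi$ measurable and $0\le\Phi\le1$. Put $A'=A\setminus U$, $N=\PP(A')$ and
\begin{equation*}
H_x=\Phi((\PP\cap U)\cup\{x\})-\Phi(\PP\cap U)\in[-1,1].
\end{equation*}
Then
\begin{equation*}
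\Big|F-\Phi(\PP\cap U)-\sum_{x\in\PP\cap A'}H_x\Big|\le2N(N-1),
\end{equation*}
because the left-hand side vanishes for $N\le1$ and is always at most $N+1$. By \eqref{eq:rhogibbs}, $\E N(N-1)\le\tau^2|A|^2$. Bounded $\FF_U$-measurable variables, such as $\Phi(\PP\cap U)$, are orthogonal to $G-G_U$. Moreover, $H_x(G-G_U)$ depends on $\PP$ only through $\PP\cap(U\cup V)$, so it is unchanged when a point of $A'$ is removed. Hence \eqref{eq:gnz} gives
\begin{equation*}
\E[F(G-G_U)]\le\int_{A'}\E[\lambda(x,\PP)H_x(G-G_U)]\dd x+2\tau^2|A|^2 .
\end{equation*}
Let $H_x^-=\max(-H_x,0)$. The variable $F_x=\tau^{-1}\lambda(x,\PP)H_x+H_x^-$ takes values in $[0,1]$ and is $\FF_{U\cup B_a(x)}$-measurable. Since $H_x^-$ is $\FF_U$-measurable, the integrand equals $\tau\,\E[F_x(G-G_U)]$, which is at most $\tau\,\delta(B_a(x))$ by \eqref{eq:delta}.

This proves \eqref{eq:rec} with the additional term $2\tau^2|A|^2$. Cut $A$ into finitely many pieces of volume at most $\eps$, apply this estimate to each piece, and use subadditivity. The additional terms sum to at most $2\tau^2|A|\eps$, and letting $\eps\to0$ gives \eqref{eq:rec}.

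By induction on $j$, we obtain $\delta(A)\le\tau|A|\theta^j$ whenever $\dist(A,V)>ja$. For $j=0$, this follows from \eqref{eq:rec} and $\delta\le1$. If $\dist(A,V)>(j+1)a$, then $\dist(B_a(x),V)>ja$ for all $x\in A$. Thus $\delta(B_a(x))\le\theta^{j+1}$, and \eqref{eq:rec} completes the step. Finally, take $U=\emptyset$ in \eqref{eq:delta}, once with $F$ and once with $1-F$, to get $|\Cov(F,G)|\le\delta(A)$.
\end{proof}

\end{document}
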